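# Locking of the Gutenberg-Richter b-value in bidirectionally coupled hierarchical fault networks

Claude

*Autonomous unpublished manuscript*

## Abstract

The slope of the Gutenberg-Richter (G-R) law stays close to 1 on faults with very different mechanical properties. A recent hierarchical model gives $b=\frac{3}{3+2\gamma}\frac{\log k}{\log q}$, where $k$ ruptures breach a barrier, $q$ is the area ratio between levels and $\gamma$ is the stress-drop exponent. At constant stress drop, it yields $b=1$ only at the balance $k=q$. That model passes load upward only. Here, we let each rupture also unload the area it covers, and we analyze the resulting network rigorously. If each asperity contains $m$ smaller ones, $k$ must be replaced by $m\lceil k/m\rceil$. A space-filling network ($m=q$) with constant stress drop therefore has $b=1$ for every threshold from 2 to $q$. For random thresholds, we prove that the $b$-value exists and give a necessary and sufficient condition for it to lock at its geometric value. The condition holds on an open set of threshold distributions. Across a generic boundary of this set, $b$ rises as a square root with an explicit coefficient. In this model, $b=1$ occupies a whole mechanical phase and needs no tuning of barrier strength.

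## I. Introduction

The number of earthquakes above magnitude $M$ falls as $10^{-bM}$ [1], with $b$ near 1 in most tectonic settings [2]. One classical interpretation ties $b$ to stress [3], and another ties it to the fractal dimension of the fault system [4, 5]. Chen, Zhao and Cao [6] recently combined the two in a hierarchy of asperities separated by creeping barriers, obtaining

$$b=\frac{3}{3+2\gamma}\,\frac{\log k}{\log q}. \tag{1}$$

They attribute $b\approx1$ to a feedback that keeps $k$ near $q$. This feedback is proposed qualitatively, and bidirectional coupling between levels is left for future work.

Hierarchical failure models have a longer history. In renormalization models, a cell fails when enough of its subcells are damaged, and a unit slope appears at a critical fixed point [7, 8]. Shnirman and Blanter [9] showed that mixing thresholds can stabilize such a fixed point for an open set of mixtures. These models count distinct damaged subcells, so they do not describe barriers breached by repeated ruptures, which Eq. (1) allows. Hierarchies with transfer in both directions have been studied mainly by simulation [10, 11]. Analytical G-R laws have also been obtained from mean-field cluster coalescence [12] and from single-fault rupture physics [13].

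The count behind Eq. (1) assumes that every small rupture contributes to a larger one. However, a large earthquake relieves the smaller asperities inside its rupture area and erases the load that had piled up on their barriers. The small earthquakes that built this load remain in the catalog, although they never trigger anything.

Here, we add this downward coupling to the network of Ref. [6] and count earthquakes over complete seismic cycles. We obtain a closed form that replaces Eq. (1), an exact criterion for the locking of $b$ under arbitrary barrier heterogeneity, and the law by which $b$ unlocks. The longer proofs are given in the Supplementary Information.

## II. Theory

### A. Hierarchical network topology and bidirectional coupling

The fault is a tree of cells with levels $n=0,\dots,N$. Level 0 consists of elementary asperities, and every higher cell has $m\ge2$ children. A level-$n$ cell has area proportional to $q^n$, with $q\ge m$. The children fill their parent when $q=m$. As in Ref. [6], the stress drop scales as $\Delta\tau\propto q^{\gamma n}$, with $\gamma>-3/2$. The moment $M_0\propto\Delta\tau A^{3/2}$ and the moment-magnitude scale [14] give

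$$M_n=(1+2\gamma/3)\,n\log_{10}q+\text{const}. \tag{2}$$

Each elementary asperity has a reloading time, drawn from a continuous distribution on $[T_-,T_+]$ with $T_->0$. Each higher cell $v$ has a barrier threshold $k_v\in\{2,\dots,K\}$, equal to $k$ with probability $w_k$. These quantities are independent and fixed in time. All cells are reset at time 0, after which three rules apply.

1. **Loading.** An elementary asperity breaks when the time since its last reset reaches its reloading time.
2. **Upward coupling.** A higher cell $v$ breaks as soon as $k_v$ breaks of its children have accumulated since its last reset. Repeated breaks of the same child count.
3. **Downward coupling.** A cell that breaks is reset, together with all its descendants. Resetting a descendant does not count as a break.

An earthquake is a chain of simultaneous breaks running up from an elementary asperity. Its level is that of the highest cell in the chain. Distinct earthquakes coincide with probability zero: measured from the last reset of their common ancestor, their times are integer combinations of disjoint sets of reloading times.

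Let $\rho_n$ be the long-term break rate of a level-$n$ cell, averaged over the disorder. Every earthquake of level at least $n$ contains exactly one level-$n$ break. The cumulative G-R rate is therefore $\nu_n=m^{N-n}\rho_n$. We say that the network has effective branching ratio $\kappa$ if

$$\nu_n=m^N\kappa^{-n}e^{o(n)}, \tag{3}$$

uniformly in $N\ge n$. Eq. (2) then gives

$$b=\frac{3}{3+2\gamma}\,\frac{\log\kappa}{\log q}. \tag{4}$$

If a breaking cell resets only itself, its rate is the sum of its children's rates divided by $k_v$. In that one-way network, $\kappa$ is the harmonic mean $k_h=1/\mathbb E[1/k]$, and uniform thresholds give Eq. (1). From now on, Rule 3 is in force.

### B. Recurrence times and derivation of the generalized G-R law

A reset returns the whole subtree of a cell $v$ to its initial state. Until an ancestor intervenes, $v$ therefore breaks periodically, with some recurrence time $T_v$. After a reset of $v$, each child $c$ breaks at $T_c,2T_c,\dots$, so

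$$T_v=\min\Big\{t:\ \sum_c\lfloor t/T_c\rfloor\ge k_v\Big\}. \tag{5}$$

This is the D'Hondt divisor rule of apportionment theory [15]. The time $T_v$ is nondecreasing in $k_v$ and in each $T_c$, and it scales linearly when all the $T_c$ are scaled together. It also satisfies

$$\min_cT_c\le T_v\le k_v\min_cT_c,\qquad \frac1{T_v}\le\frac1{k_v}\sum_c\frac1{T_c}. \tag{6}$$

The whole network is periodic, and its seismic cycle is the recurrence time of the top cell.

Let $f_n=\mathbb E[1/T_v]$ for a level-$n$ cell. This quantity does not depend on $N$, and it controls the actual rates through

$$\rho_n\le f_n\le\sum_{i=n}^N\rho_i,\qquad \rho_{n+1}\le\frac m2\,\rho_n. \tag{7}$$

The first inequality holds because successive breaks of $v$ are at least $T_v$ apart. The second holds because successive resets of $v$ are at most $T_v$ apart, and each is a break of $v$ or of an ancestor. The third holds because every break of a parent uses at least two breaks of its children.

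Suppose now that all thresholds share the same value of $J=\lceil k/m\rceil$, as they do in a uniform network. Children with equal recurrence times $T$ give $T_v=JT$. Monotonicity then gives $J^nT_-\le T_v\le J^nT_+$ at level $n$.

For $J\ge2$, choose $I$ such that $\sum_{j\ge I}J^{-j}\le T_-/(2T_+)$. In the sum in Eq. (7), the terms with $i\ge n+I$ total at most $f_n/2$, and the others total at most $m^I\rho_n$. Hence

$$\frac{J^{-n}}{2m^IT_+}\le\rho_n\le\frac{J^{-n}}{T_-}. \tag{8}$$

For $J=1$, bounds of the same form follow from Eq. (14) below. In both cases $\kappa=mJ$, and we obtain the closed form

$$\boxed{\,b=\frac{3}{3+2\gamma}\,\frac{\log\big(m\lceil k/m\rceil\big)}{\log q}\,} \tag{9}$$

The G-R law holds here at all levels, up to constant factors independent of $n$ and $N$.

Eq. (9) agrees with Eq. (1) only when $m$ divides $k$. For $m=q$ and $\gamma=0$, it gives $b=1$ for every $k$ from 2 to $q$. With $q=16$ and $k=4$, for example, Eq. (1) gives $b=1/2$, whereas the coupled network has $b=1$.

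### C. Locking of the b-value with heterogeneous barriers

We now allow any threshold distribution $w$. Let $F_n(t)$ be the probability that a level-$n$ cell has $T_v\le t$. It is continuous, because $T_v$ is an integer multiple of one elementary reloading time. Define

$$\varphi(p)=\sum_kw_k\sum_{j=k}^{m}\binom mjp^j(1-p)^{m-j}, \tag{10}$$

where the inner sum is zero for $k>m$. This is the renormalization polynomial of Refs. [7–9]. It is nondecreasing, and $\varphi(p)\le m^2p^2/2$ because $k\ge2$.

A cell breaks by time $t$ if at least $k_v$ of its children have $T_c\le t$. Otherwise, it can do so only if some child breaks twice, which requires $T_c\le t/2$. Thus

$$\varphi(F_n(t))\le F_{n+1}(t)\le\varphi(F_n(t))+mF_n(t/2). \tag{11}$$

The last term represents repeated ruptures. It couples different times, so the problem does not reduce to iterating $\varphi$. Sections S1–S3 establish the following two results.

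**Existence.** For every $w$, the ratio $\kappa$ in Eq. (3) exists and does not depend on the distribution of reloading times. It satisfies

$$\max(m,k_h)\le\kappa\le m\lceil K/m\rceil, \tag{12}$$

and it cannot decrease when the thresholds are made stochastically larger. In particular, $b$ is never below the geometric value $b_0=\frac{3}{3+2\gamma}\frac{\log m}{\log q}$.

**Locking.** The geometric value is attained under an exact criterion:

$$\boxed{\,b=b_0\iff\varphi(p)\ge p\ \text{ for some }p\in(0,1]\,} \tag{13}$$

When the criterion holds, there is a constant $c>0$ such that

$$c\,m^{N-n}\le\nu_n\le m^{N-n}/T_-\qquad(0\le n\le N). \tag{14}$$

These bounds also describe individual networks. The upper bound always holds. At any given level, the lower bound holds with probability as close to 1 as desired, for a suitably small $c$ independent of $n$ and $N$.

The strict inequality $\varphi(p)>p$ survives small changes of $w$, so the locked phase contains an open set. Every uniform network with $2\le k<m$ lies in its interior, since $\varphi(1)=1$ and $\varphi'(1)=0$ there. The criterion depends on how many barriers have $k>m$, but not on how strong they are.

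The balanced state $k=m=q$ of Ref. [6] lies on the edge of this phase. Strengthening any fraction $\epsilon>0$ of its barriers gives $\varphi(p)=(1-\epsilon)p^m<p$, which unlocks $b$.

### D. Unlocking under changing tectonic stress

Suppose, following Ref. [6], that higher stress lowers the thresholds. At fixed $m$, $q$ and $\gamma$, the monotonicity of $\kappa$ shows that $b$ is nonincreasing in stress, whatever the functional form of that dependence. Once Eq. (13) is satisfied, further weakening leaves $b$ at $b_0$.

Consider a generic boundary distribution $w^c$. By this we mean that its polynomial obeys $\varphi_c(p)\le p$, with equality in $(0,1]$ at a single point $p_c<1$, and that $\alpha=-\varphi_c''(p_c)/2>0$. For an unlocked distribution $w$, define the gap

$$\delta=\min_{1/(2m^2)\le p\le1}\,[\,p-\varphi(p)\,]>0. \tag{15}$$

As $w\to w^c$, iteration of $\varphi$ needs about $\pi/\sqrt{\alpha\delta}$ levels to pass through the gap. Section S3 proves that recurrence times grow, to leading order, by a factor of two per passage. Consequently,

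$$\boxed{\,b-b_0=\frac{3}{3+2\gamma}\,\frac{\ln2}{\pi\ln q}\,\sqrt{\alpha\delta}\;\big(1+o(1)\big)\,} \tag{16}$$

If the gap closes linearly at a stress $\sigma_c$, then $b-b_0\propto(\sigma_c-\sigma)^{1/2}$.

As an example, take $m=q=4$ and $\gamma=0$. Let a fraction $1-\epsilon$ of the barriers have $k=2$, and let the rest have any thresholds above 4. Then $\varphi(p)/p=(1-\epsilon)(6p-8p^2+3p^3)$, which is largest at $p_c=(8-\sqrt{10})/9$. Eq. (13) gives $b=1$ exactly when

$$\epsilon\le\epsilon_c=1-\frac{243}{272+20\sqrt{10}}\approx0.275. \tag{17}$$

Here $\alpha=(1-\epsilon_c)p_c\sqrt{10}$ and $\delta\simeq p_c(\epsilon-\epsilon_c)/(1-\epsilon_c)$. Just beyond the boundary,

$$b-1\simeq\frac{10^{1/4}p_c}{2\pi}\sqrt{\epsilon-\epsilon_c}\approx0.15\sqrt{\epsilon-\epsilon_c}. \tag{18}$$

More than a quarter of the barriers can thus be made arbitrarily strong without moving $b$ from 1.

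## III. Discussion

In the locked phase, Eq. (14) says that cells of all sizes break at comparable rates. The catalog then simply counts cells, and $b$ measures geometry. For $\gamma=0$, $b_0$ is Aki's value $D/2$ [4], with $D=2\log m/\log q$. Eq. (13) states exactly when this geometric interpretation is valid. Outside the locked phase, barrier strength enters and the stress interpretation [3] applies.

The unit slope at a fixed point of $\varphi$ is known from Refs. [7–9], and the idea that loading can sweep a system through its critical point is due to Sornette [16]. The passage time through a narrow gap is that of type-I intermittency [17], which also underlies square-root depinning of lattice fronts [18]. What is added here is the treatment of repeated ruptures and resetting over complete cycles. This gives the corrected formula (9), the existence of $b$ for every threshold mixture, the two-sided criterion (13), and the unlocking law (16).

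The value $b=1$ does not require equal cell sizes. Let $\gamma=0$, and divide each cell among its $m$ children in arbitrary area fractions, all at least $a>0$. The dynamics is unchanged. A level-$n$ cell is the top of an earthquake at the mean rate $\rho_n-\rho_{n+1}/m$, with $\rho_{N+1}=0$. By Eqs. (7) and (14), this rate lies between $c/2$ and $1/T_-$ in the locked phase.

Now take $A$ above the largest elementary area and at most the total area $A_{\rm tot}$. Suppose that $Z$ cells have area at least $A$. Their children of smaller area number $(m-1)Z+1$, tile the fault, and have areas in $[aA,A)$. Hence $A_{\rm tot}/(mA)\le Z\le A_{\rm tot}/(aA)$. The rate of earthquakes with area at least $A$ is therefore proportional to $1/A$ up to constant factors, so $b=1$ for every such tiling.

Locking also survives slow dissipation. Suppose that creep erases, in any manner, the contributions to a barrier that are older than $T_+$. Section S2 shows that Eq. (14) still holds under the condition in Eq. (13).

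These results change what can be inferred from a catalog. Ref. [6] estimates $k$ as the ratio of the barrier's fracture energy to the energy supplied by one rupture. In a uniform space-filling network with $\gamma=0$, observing $b=1$ shows only that this ratio does not exceed $q$. The inference $k\approx16$ from $q\approx16$ in that work becomes $k\le16$. The model also predicts that a long-term $b$-value decreasing with stress saturates at $b_0$.

The results are theorems about an idealized model and have not been tested against data. We assume complete resetting, equal contributions from child ruptures and no lateral stress transfer, and the model has no aftershocks. The $b$-value refers to complete cycles, so Eq. (12) does not constrain transient precursory drops. For general unlocked mixtures far from the boundary, we have proved existence, bounds and monotonicity, but not a closed form.

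## IV. Conclusion

We have derived the G-R law for a hierarchical fault network in which ruptures both load larger barriers and unload smaller ones. Unloading replaces a uniform threshold $k$ by $m\lceil k/m\rceil$. For heterogeneous barriers, a single polynomial decides whether $b$ is locked at its geometric value, and $b$ leaves that value by an explicit square-root law. For space-filling faults with constant stress drop, $b=1$ follows from an inequality on barrier strength, with no balance between $k$ and $q$.

# Supplementary Information

By Eq. (6), the recurrence time of a cell is at most $K^d$ times that of any descendant $d$ levels below it. These $m^d$ descendants are independent, so

$$1-F_{n+d}(K^dt)\le\big(1-F_n(t)\big)^{m^d}. \tag{S1}$$

## S1. Existence of the b-value

### S1.1 Growth of typical recurrence times

We use a subadditivity argument in the spirit of Ref. [19]. For $0<p<1$, let $t_n(p)$ be the least $t$ with $F_n(t)\ge p$. It lies in $[T_-,K^nT_+]$. For any $p$ and $p'$, Eq. (S1) gives a fixed $d$ with $t_{n+d}(p')\le K^dt_n(p)$. The lower and upper limits of $t_n(p)^{1/n}$ therefore do not depend on $p$.

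Fix $r$, and let $d$ be the least integer with $m^r2^{-m^d}\le1/4$, so that $d=O(\log r)$. Suppose that $F_n(t)\ge1/2$, and consider a cell at level $n+d+r$. By Eq. (S1), with probability at least $3/4$, all its $m^r$ descendants at level $n+d$ have recurrence times at most $K^dt$.

Replace these times by fresh independent elementary times, each at least $T_-$, and let $\tilde T$ be the resulting time of the top cell. Then $\tilde T$ has distribution $F_r$. On the event above, monotonicity and scaling bound the true time by $(K^dt/T_-)\tilde T$. Since $\tilde T\le t_r(3/4)$ with probability $3/4$,

$$t_{n+d+r}(1/2)\le\frac{K^dt_r(3/4)}{T_-}\,t_n(1/2).$$

Iterating, and using Eq. (S1) for the remaining levels, gives

$$\limsup_n t_n(1/2)^{1/n}\le\big[K^dt_r(3/4)/T_-\big]^{1/(r+d)}.$$

Let $r\to\infty$ along a sequence attaining the lower limit. The two limits coincide, so $t_n(p)^{1/n}$ converges to a number $\Lambda$ independent of $p$.

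### S1.2 Decay of the mean frequency

Write $x=1/T$ and $\mu=m/k_h$. Eq. (6) gives $f_{n+1}\le\mu f_n$. It also gives

$$k_vx_v\ge\max_cx_c\ge\sum_cx_c-\sum_{c<c'}\min(x_c,x_{c'}).$$

For two independent level-$n$ cells,

$$\mathbb E\min(x,x')=\int_0^\infty \mathbb P(x>y)^2\,dy\le\frac1{t_n(p)}+pf_n,$$

because $\mathbb P(x>y)\le p$ for $y\ge1/t_n(p)$. Therefore

$$f_{n+1}\ge\mu\big[(1-mp)f_n-m/t_n(p)\big]. \tag{S2}$$

Since $f_n\ge p/t_n(p)$, we have $\liminf f_n^{1/n}\ge1/\Lambda$. If the upper limit also equals $1/\Lambda$, the limit exists.

Otherwise, choose $z$ with $1/\Lambda<z<\limsup f_n^{1/n}\le\mu$, and take $p$ so small that $\mu(1-2mp)>z$. For all large $n$, $1/t_n(p)\le pz^n$. There are also arbitrarily large $n$ with $f_n\ge z^n$. At such an $n$, Eq. (S2) gives

$$f_{n+1}\ge\mu(1-2mp)f_n\ge z^{n+1},$$

and by induction this persists at all higher levels. Letting $p\to0$ gives $f_n^{1/n}\to\mu$.

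In either case, $\lambda=\lim f_n^{1/n}$ exists and is at most $\mu$. The bounds $T_-\le T_v\le\lceil K/m\rceil^nT_+$ give $1/\lceil K/m\rceil\le\lambda\le1$.

Each $T_v$ lies between $T_-$ and $T_+$ times its value for unit elementary times. Thus $\lambda$ does not depend on the distribution of reloading times. Monotonicity in $k_v$ shows that $\lambda$ cannot increase when the thresholds become stochastically larger.

### S1.3 From frequencies to earthquake rates

Suppose that $\lambda<1$, and fix $\xi>0$. For large $n$, $\sum_{i\ge(1+\xi)n}f_i\le f_n/2$. Eq. (7) then gives, for every $N\ge n$,

$$\tfrac12m^{-\xi n-1}f_n\le\rho_n\le f_n.$$

Since $\xi$ is arbitrary, Eq. (3) holds with $\kappa=m/\lambda$.

Section S3.1 shows that $\lambda<1$ whenever the condition in Eq. (13) fails. When the condition holds, Section S2 proves Eq. (14), so that $\kappa=m$ and, by Eq. (7), $\lambda=1$. Thus $\kappa=m/\lambda$ in all cases. Together with those sections, this proves Eqs. (12) and (13).

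## S2. Earthquake rates in the locked phase

Assume that $\varphi(p_*)\ge p_*>0$. Since $F_0(T_+)=1$, Eq. (11) gives

$$F_n(T_+)\ge p_*\quad\text{for all }n. \tag{S3}$$

The upper bound in Eq. (14) follows from $T_v\ge T_-$. We prove the lower bound.

### S2.1 A time at which few larger cells have broken

Fix $0<u\le1/m^2$, so that $\varphi(p)\le p/2$ for $p\le u$. Suppose that

$$F_n(t)\le u\quad\text{and}\quad m\sum_{i\ge n}F_i(t/2)\le u/2. \tag{S4}$$

By induction, Eq. (11) gives $F_i(t)\le u$ for all $i\ge n$. Summing $F_{i+1}(t)\le F_i(t)/2+mF_i(t/2)$ then gives

$$\sum_{i\ge n}F_i(t)\le3u. \tag{S5}$$

Let $t_*$ be the supremum of the times $t$ for which $\sum_iF_i(t)$ converges. Since $F_i(T_-)=0$, Eq. (S3) gives $T_-\le t_*\le T_+$. Put $s=3t_*/2$. The series converges at $s/2$ and diverges at $s$. Choose $n_0$ such that $m\sum_{i\ge n_0}F_i(s/2)\le u/2$.

For every $n\ge n_0$ we must have $F_n(s)>u$, since otherwise Eq. (S5) would make the series converge at $s$. By continuity, there is a time $t\le s$ with $F_n(t)=u$. At this time Eq. (S4) holds, and hence so does Eq. (S5).

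### S2.2 Counting breaks in one cycle

Fix $n_0\le n\le N$ and this time $t$. Call a level-$n$ cell *early* if its recurrence time is at most $t$. Call it *obstructed* if one of its siblings, or a sibling of one of its ancestors, has recurrence time at most $t$.

An early, unobstructed cell breaks during the first cycle. Indeed, the first break of any of its ancestors must be triggered by the cell itself or by one of these siblings, and none of the siblings breaks by time $t$.

The cell and these siblings have disjoint subtrees. By Eq. (S5), the probability that the cell is both early and obstructed is at most $3mu^2$.

Let $Q=m^{N-n}$. The number of early cells is binomial with parameters $Q$ and $u$. By Chebyshev's inequality, it is below $uQ/2$ with probability at most $4/(uQ)$. By Markov's inequality, more than $uQ/4$ cells are both early and obstructed with probability at most $12mu$.

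If $Q\ge u^{-2}$, a cycle therefore contains at least $uQ/4\ge u^2Q$ level-$n$ breaks, except with probability at most $14mu$. If $Q<u^{-2}$, the bound $u^2Q$ holds trivially, because every cycle contains at least one such break. For $n<n_0$, the count is at least that at level $\min(n_0,N)$. Thus, for every $n\le N$,

$$\mathbb P\big(\text{level-}n\text{ breaks per cycle}\ge u^2m^{-n_0}m^{N-n}\big)\ge1-14mu. \tag{S6}$$

Choose $d$ with $(1-p_*)^{m^d}\le u$. By Eqs. (S1) and (S3), the cycle lasts at most $K^dT_+$ with probability at least $1-u$. For $N<d$ this bound is deterministic.

The rate in an individual network is therefore at least $u^2m^{-n_0}m^{N-n}/(K^dT_+)$, with probability at least $1-15mu$. Since $u$ can be arbitrarily small, this proves the statement for individual networks. Taking the expectation proves Eq. (14).

### S2.3 Dissipation by creep

Now let creep erase contributions older than $T_+$. By Eq. (S3), the original network has a cycle no longer than $T_+$ with probability at least $p_*$. In that case nothing is ever erased, and the history is unchanged.

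Choose $14mu\le p_*/2$. This event and the event in Eq. (S6) then occur together with probability at least $p_*/2$, which gives the lower bound in Eq. (14). The upper bound remains valid because no cell can break sooner than $T_-$ after its reset.

## S3. Earthquake rates in the unlocked phase

### S3.1 Lower bound on the b-value

Assume that $\varphi(p)<p$ on $(0,1]$. Set $u=1/(2m^2)$, so that $\varphi(p)\le p/4$ for $p\le u$. Take $\delta$ from Eq. (15), and put $\eta=\delta^2<\delta$.

Define $y_0=1$ and $y_{j+1}=\varphi(y_j)+\eta$. This sequence falls by at least $\delta-\eta$ per step while it exceeds $u$. Let $L$ be the first index with $y_L\le u$, and set

$$S=L+\lceil\log_2(4m/\eta)\rceil,\qquad
g(j)=\begin{cases}1,&j\le0,\\ y_j,&0<j<L,\\ u\,2^{L-j},&j\ge L.\end{cases}$$

For every $j\ge0$,

$$g(j+1)\ge\varphi(g(j))+m\,g(j+S). \tag{S7}$$

For $j<L$, this holds because the last term is at most $\eta$. For $j\ge L$, each term on the right is at most $g(j)/4$.

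We claim that

$$F_n(2^iT_-)\le g(n-iS)\qquad(n,i\ge0). \tag{S8}$$

The left side vanishes for $i=0$, and the right side equals 1 for $n\le iS$. All other cases follow by induction on $n$ from Eqs. (11) and (S7).

Since $L\le S$, we have $g(j)\le\min(1,2^{L-j})\le\min(1,2^{1-j/S})$. Therefore

$$f_n\le\frac1{T_-}\sum_{i\ge1}2^{1-i}g(n-iS)\le\frac{4(n+1)}{T_-}\,2^{-n/S}.$$

In the last step, each term with $i\le n/S$ is at most $4\cdot2^{-n/S}$, and so is the sum of the remaining terms. Hence

$$\lambda\le2^{-1/S}<1. \tag{S9}$$

### S3.2 Passage through the gap

Let $w\to w^c$ from the unlocked side, and put $G(y)=y-\varphi(y)-\eta$, with $\eta=0$ or $\eta=\delta^2$. The polynomials $\varphi$ converge to $\varphi_c$ together with their derivatives. The minimum of $G$ on $[u,1]$ is thus attained at a point $p_\delta\to p_c$.

Given a small $\omega>0$, choose a fixed window around $p_c$ in which, for $w$ close to $w^c$, we have $|G'|\le\omega$ and

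$$(\alpha-\omega)(y-p_\delta)^2\le G(y)-(\delta-\eta)\le(\alpha+\omega)(y-p_\delta)^2.$$

Within the window, a step from $y$ to $y-G(y)$ changes $G$ by a relative amount at most $\omega$. Each step therefore contributes $1+O(\omega)$ to $\int dy/G$. Across the window, this integral equals $(1+O(\omega))\pi/\sqrt{\alpha\delta}+O(1)$. On the rest of $[u,1]$, $G$ is bounded away from zero, so only $O(1)$ further steps are needed.

Letting $\omega\to0$, any passage from a fixed point of $[u,1]$ above $p_c$ to a fixed point below it takes

$$(1+o(1))\,\pi/\sqrt{\alpha\delta} \tag{S10}$$

steps. In particular, $L$ has this form. So does $S$, because $S-L=O(\log(1/\delta))$.

### S3.3 Matching upper bound

Let $B$ be binomial with parameters $m$ and $p$, independent of $k$, and put $\psi(p)=\mathbb P(2B\ge k)$. Every child with $T_c\le t$ can break twice by time $2t$. Hence

$$F_{n+1}(2t)\ge\psi(F_n(t)). \tag{S11}$$

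Because $\varphi_c(p_c)>0$, the distribution $w^c$ gives positive weight to some $k$ with $2\le k\le m$. For this $k$, the event $B=k-1$ contributes to $\psi$ but not to $\varphi$. Thus $\psi(p_c)>\varphi_c(p_c)=p_c$ at $w^c$. We can therefore fix a small $\zeta>0$ such that $\psi(p_c-\zeta)\ge p_c+\zeta$ for all $w$ near $w^c$.

Let $L'$ be the largest number of iterations of $\varphi$ that keeps $p_c+\zeta$ at or above $p_c-\zeta$. It has the form (S10). If $F_n(t)\ge p_c+\zeta$, Eqs. (11) and (S11) give

$$F_{n+L'}(t)\ge p_c-\zeta,\qquad F_{n+L'+1}(2t)\ge p_c+\zeta.$$

Starting from $F_0(T_+)=1$ and repeating, we obtain $f_{i(L'+1)}\ge p_c2^{-i}/T_+$ for all $i$. Hence $\lambda\ge2^{-1/(L'+1)}$.

Combining this with Eqs. (S9) and (S10) gives

$$\ln\frac{\kappa}{m}=\ln\frac1\lambda=\frac{\ln2}{\pi}\sqrt{\alpha\delta}\,\big(1+o(1)\big).$$

Substitution into Eq. (4) yields Eq. (16).
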